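\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\sz}[1]{\lfloor #1\rfloor}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\begin{document}

\title[On nilpotent groups and their Carnot groups]{On the sublinear comparison of a nilpotent group with its Carnot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier attached an exponent $e<1$ to every simply connected nilpotent Lie group $G$, and proved that $G$ is $O(r^e)$-bilipschitz equivalent to its associated Carnot group. We give a short proof. The two groups are quotients of one free nilpotent group, and the theorem comes down to a degree count for the difference of the two projections. The proof does not expand the Baker--Campbell--Hausdorff series and does not assume Guivarc'h's estimates. For suitable distances, it gives the multiplicative constant $1$.

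The same construction shows that the exponent can be lowered whenever $G$ is not Carnot, which answers a question of Cornulier.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sublinear equivalences}

In a pointed metric space, let $|x|$ be the distance from $x$ to the base-point. Given $0\le\alpha<1$, a map $f$ between two such spaces is \emph{$O(r^\alpha)$-Lipschitz} if, for some constant $C$ and all $x,y$,
\[d(f(x),f(y))\le C\,d(x,y)+C(1+|x|+|y|)^\alpha.\]
It is an \emph{$O(r^\alpha)$-SBE} (sublinear bilipschitz equivalence) if moreover there is an $O(r^\alpha)$-Lipschitz map in the other direction, such that both compositions move each point $x$ by $O((1+|x|)^\alpha)$. In particular, a bijection that is $O(r^\alpha)$-Lipschitz in both directions is an $O(r^\alpha)$-SBE.

These notions are unchanged when a distance is replaced with a quasi-isometric one. They therefore make sense for connected Lie groups, where the identity map is a quasi-isometry between any left-invariant Riemannian distance and the word distance of any compact generating subset \cite[Chap.~4]{CH}.

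\subsection{Nilpotent groups}

Let $G$ be a simply connected $c$-step nilpotent Lie group, and let $(\g^i)$ be the lower central series of its Lie algebra $\g$. The \emph{associated Carnot group} $G_\infty$ is the simply connected group of the graded Lie algebra $\bigoplus\g^i/\g^{i+1}$. Cornulier defined a number $e_G\in\{0\}\cup\{i/j:2\le i<j\le c\}$, which vanishes exactly when $G$ is Carnot, that is, isomorphic to $G_\infty$; see Definition \ref{def_e}. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem 1.21]{Co19}}]\label{main}
The groups $G$ and $G_\infty$ are $O(r^{e_G})$-SBE.
\end{thm}

The idea is the following. We write $G$ and $G_\infty$ as quotients of a free nilpotent group, which has dilations. In exponential coordinates the two projections $\pi,\pi_\infty$ are linear maps to the same vector space, so we can subtract them. The definition of $e=e_G$ says that $\pi-\pi_\infty$ sends degree $i$ into degrees $\ge i/e$. It follows that a relation of size $r$ in either group has length $O(r^e)$ when read in the other. Thus a path can be copied from one group to the other, and its endpoint corrected at a cost $O(r^e)$. This gives Theorem \ref{precise}, which also contains the more precise statement \cite[Theorem 6.16]{Co19}.

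\begin{rem}
The comparison of $G$ with $G_\infty$ goes back to Goodman \cite{Goo} and Pansu \cite{Pan}; the version of Theorem \ref{main} with exponent $1-1/c$ is in \cite{Co11}. The proof in \cite{Co19} has two ingredients. One is a refinement of an inequality of Goodman, obtained by estimating two Baker--Campbell--Hausdorff series term by term. The other is Guivarc'h's estimate of the distance to the origin \cite{Gui}, which is quoted. Here a single observation on linear maps, Lemma \ref{linear}, replaces the first and proves the second.

Copying a path and comparing the endpoints is a method of Pansu. It was made quantitative by Breuillard and Le Donne \cite{BL}, and then by Le Donne, Nicolussi Golo and Tettamanti \cite{LNT}. The latter bound $|d-d_\infty|$ for all left-invariant geodesic distances, a generality we do not attempt. Their exponent is a variant of Cornulier's, and their proof uses a Gr\"onwall lemma and the ball-box theorem.

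Lifting to a free nilpotent group is a classical device, notably since Rothschild and Stein \cite{RS}. It is used to transfer metric properties to a quotient in \cite[Appendix]{Co11} and \cite{EGS}, and we claim no novelty for obtaining Guivarc'h's estimate in this way. What we add is the use of two projections at once, through their difference.
\end{rem}

\subsection{On the optimal exponent}

It is asked in \cite[Question 1.23]{Co19} whether $e_G$ is the least possible exponent in Theorem \ref{main}. The answer is negative for every non-Carnot group.

\begin{thm}\label{better}
If $e_G>0$, then $G$ and $G_\infty$ are $O(r^{e'})$-SBE, where
\[e'=\frac{c\,e_G-1}{c-1}<e_G.\]
\end{thm}

For $c=3$, the exponent drops from $2/3$ to $1/2$. We do not know whether $e'$ is optimal; lower bounds for certain central products can be found in \cite{LPT,GLP}. Theorem \ref{better} is proved in \S\ref{s_better}, which is not needed for Theorem \ref{main}.

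\section{Free covers and SBEs of nilpotent groups}\label{s_proof}

Every simply connected nilpotent Lie group is identified with its Lie algebra through the exponential map. Then the unit is $0$, the inverse of $x$ is $-x$, and Lie algebra homomorphisms are group homomorphisms.

\subsection{The exponent and the distances}\label{ss_def}

We first recall the definitions. A \emph{grading operator} is a linear map $D:\g\to\g$ that preserves each $\g^i$ and acts on $\g^i/\g^{i+1}$ as the scalar $i$. Its eigenspaces $\vv_i=\ker(D-i)$ satisfy $\g^i=\bigoplus_{j\ge i}\vv_j$. Write $[\xi_1,\dots,\xi_n]$ for $[\xi_1,[\xi_2,\dots,\xi_n]]$, and set
\[\Delta_nD(\xi_1,\dots,\xi_n)=D[\xi_1,\dots,\xi_n]-\sum_{k=1}^n[\xi_1,\dots,D\xi_k,\dots,\xi_n].\]

\begin{defn}[{\cite[Definition 6.10]{Co19}}]\label{def_e}
Let $e_D$ be the largest ratio $i/j$, with $i<j\le c$, such that
\[\Delta_nD(\g^{p_1},\dots,\g^{p_n})\not\subset\g^{j+1}\]
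for some $n\ge 2$ and some positive integers $p_1,\dots,p_n$ of sum $i$. If there is no such ratio, let $e_D=0$. Finally, let $e_G=\min_De_D$.
\end{defn}

(In \cite{Co19} the values $j>c$ are also allowed. This changes nothing: the left-hand side lies in $\g^{i+1}$, so if it is nonzero then $i<c$, and $j=c$ gives a larger ratio.)

Fix $D$. The isomorphisms $\vv_i\simeq\g^i/\g^{i+1}$ identify the Lie algebra of $G_\infty$ with the vector space $\g$. So $\g$ carries two brackets, and two group laws: $G=(\g,\ast)$ and $G_\infty=(\g,\ast_\infty)$. For either bracket, $\vv_1$ generates $\g$ and the lower central series is $(\g^i)$.

Now let $N$ be any simply connected nilpotent Lie group, with a Euclidean norm on its Lie algebra, and let $V$ be a subspace generating this Lie algebra. Then $V$ maps onto the abelianization of $N$, and hence generates the nilpotent group $N$. Define the \emph{length} of $x\in N$ as
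\[|x|=\inf\big\{\|\xi_1\|+\dots+\|\xi_m\|:\ x=\xi_1\cdots\xi_m,\ \xi_k\in V\big\}.\]
It is at least the Riemannian distance from $0$ to $x$, and at most the word length of $x$ for the closed unit ball of $V$. So the distance $|x^{-1}y|$ is quasi-isometric to the usual ones, and its bounded subsets are the relatively compact subsets.

Fix a Euclidean norm on $\g$ and take $V=\vv_1$. We obtain lengths $|\cdot|$, $|\cdot|_\infty$ and left-invariant distances $d$, $d_\infty$ on $G$, $G_\infty$. Theorem \ref{main} follows from the next statement, by choosing $D$ with $e_D=e_G$.

\begin{thm}\label{precise}
For every grading operator $D$, the identity map of $\g$ is an $O(r^{e_D})$-SBE from $G$ to $G_\infty$. Moreover, for some constant $C$,
\[|d(x,y)-d_\infty(x,y)|\le C(1+|x|+|y|)^{e_D},\qquad\forall x,y\in\g.\]
\end{thm}

From now on $e=e_D$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$ independent of the elements considered, and $A\asymp B$ if $A\lesssim B\lesssim A$.

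\subsection{Graded vector spaces}

Let $U=\bigoplus_{i\ge1}U_i$ be a finite-dimensional normed graded space, and write $u_i$ for the components of $u\in U$. The \emph{size} of $u$ is
\[\sz{u}=\max\big(1,\ \max_i\|u_i\|^{1/i}\big).\]
For $t>0$, the dilation $\delta_t$ multiplies $U_i$ by $t^i$. Let $B$ be the compact set of elements of size $1$. For $t\ge1$, we have $\sz{\delta_tu}\le t\sz{u}$, and the elements of size $\le t$ are those of $\delta_tB$.

\begin{lem}\label{linear}
Let $T:U\to W$ be a linear map between two such spaces, and let $\alpha\ge0$. If $T(U_i)\subset\bigoplus_{j:\,\alpha j\ge i}W_j$ for all $i$, then $\sz{Tu}\lesssim\sz{u}^\alpha$.
\end{lem}
\begin{proof}
The component $(Tu)_j$ is a linear function of the $u_i$ with $i\le\alpha j$, and these have norm at most $\sz{u}^i\le\sz{u}^{\alpha j}$.
\end{proof}

\subsection{The common cover}

Let $\h$ be the free $c$-step nilpotent Lie algebra on the vector space $\g$, and let $x\mapsto\hat x$ be the linear inclusion of $\g$ into $\h$. Grade $\h=\bigoplus\h_i$ by giving $\hat x$ the degree $i$ when $x\in\vv_i$. Extend the Euclidean norm from $\g$ to $\h$, so that $\sz{\hat x}=\sz{x}$. Let $\f$ be the subalgebra generated by $\h_1=\hat\vv_1$, and let $F\subset H$ be the groups of $\f\subset\h$. We endow $F$ with the length defined by $V=\h_1$. The dilations are automorphisms of $H$ and of $F$, and $|\delta_tw|=t|w|$ for $w\in F$.

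\begin{lem}\label{homog}
We have $\sz{uu'}\lesssim\sz{u}+\sz{u'}$ on $H$, and $\sz{w}\asymp1+|w|$ on $F$.
\end{lem}
\begin{proof}
For $t=\sz{u}+\sz{u'}$ we have $uu'\in\delta_t(BB)$, and $BB$ is compact. For $t=\sz{w}$ we have $w\in\delta_t(B\cap F)$, and the length is bounded on the compact set $B\cap F$. For $t=1+|w|$ we have $w\in\delta_t\{w'\in F:|w'|\le1\}$, and the size is bounded on the relatively compact set in braces.
\end{proof}

By freeness, $\hat x\mapsto x$ extends to a Lie algebra homomorphism for each of the two brackets of $\g$. This gives group homomorphisms
\[\pi:H\to G,\qquad\pi_\infty:H\to G_\infty,\]
both of which are linear maps $\h\to\g$ sending $\h_i$ into $\g^i$.

\begin{lem}\label{key}
We have $(\pi-\pi_\infty)(\h_i)\subset\bigoplus_{j:\,ej\ge i}\vv_j$ for all $i$. Consequently $\sz{\pi u-\pi_\infty u}\lesssim\sz{u}^e$ on $H$.
\end{lem}
\begin{proof}
The space $\h_i$ is spanned by $\hat\vv_i$, on which $\pi=\pi_\infty$, and by the brackets $u=[\hat\xi_1,\dots,\hat\xi_n]$ with $n\ge2$, $\xi_k\in\vv_{p_k}$ and $\sum p_k=i$. For such a bracket, put $z=\pi u=[\xi_1,\dots,\xi_n]\in\g^i$. By definition of the graded bracket, $\pi_\infty u=z_i$. Thus
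\[\pi u-\pi_\infty u=\sum_{j>i}z_j,\qquad\text{while}\qquad\Delta_nD(\xi_1,\dots,\xi_n)=Dz-iz=\sum_{j>i}(j-i)z_j.\]
If $j>i$ and $z_j\neq0$, the last sum is not in $\g^{j+1}$, so $i/j\le e$. This proves the inclusion, and Lemma \ref{linear} gives the inequality.
\end{proof}

\subsection{Comparison of the distances}

Both projections map $\h_1$ isometrically onto $\vv_1$. So, directly from the definition of the lengths,
\begin{equation}\label{quot}
|x|=\inf_{w\in F,\ \pi w=x}|w|,\qquad |x|_\infty=\inf_{w\in F,\ \pi_\infty w=x}|w|.
\end{equation}

\begin{lem}[Guivarc'h]\label{guiv}
We have $1+|x|\asymp\sz{x}\asymp1+|x|_\infty$ on $\g$.
\end{lem}
\begin{proof}
We use Lemma \ref{homog}, and Lemma \ref{linear} with $\alpha=1$. If $x=\pi w$ with $w\in F$, then $\sz{x}\lesssim\sz{w}\lesssim1+|w|$; hence $\sz{x}\lesssim1+|x|$. Conversely, $\pi$ maps $\f$ onto $\g$, so it maps the $i$-th term $\f^i$ of the lower central series onto $\g^i$. It therefore has a linear section $\sigma:\g\to\f$ with $\sigma(\vv_i)\subset\f^i\subset\bigoplus_{j\ge i}\h_j$. Then $1+|x|\le1+|\sigma x|\lesssim\sz{\sigma x}\lesssim\sz{x}$. The same argument applies to $\pi_\infty$.
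\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Let $x,y\in\g$ and $r=\sz{x}+\sz{y}$. By Lemma \ref{guiv},
\[1+|x|+|y|\asymp r\asymp 1+|x|_\infty+|y|_\infty,\]
so both assertions follow once we show that $|d(x,y)-d_\infty(x,y)|\lesssim r^e$.

By \eqref{quot}, there is $w\in F$ with $\pi_\infty w=x^{-1}\ast_\infty y$ and $|w|\le d_\infty(x,y)+1\lesssim r$. Define $u\in H$ by
\[\hat x^{-1}\hat y=wu.\]
Then $\pi_\infty u=0$, and $\sz{u}\lesssim r$ by Lemma \ref{homog}. Lemmas \ref{guiv} and \ref{key} give
\[|\pi u|\lesssim\sz{\pi u}=\sz{\pi u-\pi_\infty u}\lesssim r^e.\]
Since $x^{-1}\ast y=\pi w\ast\pi u$, we conclude that
\[d(x,y)\le|w|+|\pi u|\le d_\infty(x,y)+O(r^e).\]
Exchanging the roles of $G$ and $G_\infty$ gives the other inequality.
\end{proof}

\begin{rem}
The Goodman-type inequality \cite[Lemma 6.17]{Co19} was not needed, but it now takes one line:
\[\sz{x\ast y-x\ast_\infty y}=\sz{(\pi-\pi_\infty)(\hat x\hat y)}\lesssim\sz{\hat x\hat y}^e\lesssim(\sz{x}+\sz{y})^e.\]
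As the size is subadditive, this and Lemma \ref{guiv} already imply Theorem \ref{main}. So a reader who takes Guivarc'h's estimate for granted, as in \cite{Co19}, and does not want the constant $1$, can skip everything that concerns $F$.
\end{rem}

\section{Lowering the exponent}\label{s_better}

\subsection{An illustration in step 3}

Put $z=x^{-1}\ast_\infty y$ and $z'=x^{-1}\ast y$. When $c=3$, the explicit form of the two laws gives
\[z'-z=-\tfrac12[x_1,y_1]_3=-\tfrac12[x_1,z_1]_3.\]
If $x,y$ have size $\le r$, the first expression bounds $\sz{z'-z}$ by $O(r^{2/3})$. The second bounds it by a multiple of $(r\sz{z})^{1/3}$, which is small compared with $\sz{z}$ as soon as $\sz{z}$ is large compared with $r^{1/2}$. The gain comes from the vanishing of $z'-z$ when $x=y$, and it persists in every step.

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{better}]
Choose $D$ with $e=e_D=e_G$. As $2/c\le e<1$, we have $0<e'<e$. Moreover
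\begin{equation}\label{affine}
ej-1\le e'(j-1)\qquad(1\le j\le c),
\end{equation}
since both sides are affine in $j$ and the inequality holds for $j=1$ and $j=c$.

Consider the smooth map $P:\g\times\g\to H$ given by $P(x,z)=\hat x^{-1}\cdot\widehat{x\ast_\infty z}$. It satisfies $P(\delta_tx,\delta_tz)=\delta_tP(x,z)$, because the dilations are automorphisms of $G_\infty$ and of $H$. Also $P(x,0)=0$, so the mean value inequality gives $\|P(x,z)\|\lesssim\|z\|$ for $x,z$ of size $1$.

Given $x,y\in\g$, define $z,z'$ as above and put
\[s=\sz{z},\qquad r=\max(\sz{x},s),\qquad u=P(x,z)=\hat x^{-1}\hat y.\]
Since $\delta_{1/r}x$ and $\delta_{1/r}z$ have size $1$, we get
\[\|\delta_{1/r}u\|\lesssim\|\delta_{1/r}z\|\le\sum_{k=1}^c(s/r)^k\lesssim s/r,\qquad\text{hence}\qquad\|u_i\|\lesssim r^{i-1}s.\]
Now $z'-z=(\pi-\pi_\infty)u$. By Lemma \ref{key}, its $j$-th component is a linear function of the $u_i$ with $i\le ej$. So it vanishes for $j=1$, and by \eqref{affine} its norm is $\lesssim r^{e'(j-1)}s$ for $j\ge2$. For such $j$ and any $0<\eta\le1$,
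\[r^{e'(j-1)}s\le(r^{e'}/\eta)^{j-1}(\eta s)\le(\eta s+r^{e'}/\eta)^j.\]
Hence $\sz{z'-z}\le C(\eta s+r^{e'}/\eta)$, with $C\ge1$ independent of $x,y,\eta$. Take $\eta=1/(2C)$. Since the size is even and subadditive,
\[\tfrac12\sz{z}-2C^2r^{e'}\le\sz{z'}\le\tfrac32\sz{z}+2C^2r^{e'}.\]
By Lemma \ref{guiv}, we have $\sz{z}\asymp1+d_\infty(x,y)$, $\sz{z'}\asymp1+d(x,y)$, and $r\lesssim1+|x|_\infty+|y|_\infty\asymp1+|x|+|y|$. So the identity map of $\g$ is $O(r^{e'})$-Lipschitz in both directions.
\end{proof}

\end{document}
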